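\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Zw}{\mathbb Z[\omega]}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\Bohr}{Bohr}
\DeclareMathOperator{\Ex}{\mathbb E}
\title{Sharper bounds for equilateral-triangle-free sets in finite planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $F(p)$ denote the maximum number of points of $\F_p^2$ no three of
which form an equilateral triangle of nonzero squared side length. We prove
that
\[
F(p)\gg
\begin{cases}
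p^{1.4655},&p\equiv11\pmod{12},\\
p^{1.7327},&p\equiv1\pmod{12}.
\end{cases}
\]
These bounds come from new cap sets in $\F_3^n$ with more than $2.2368^n$
points; the previous record was $(2.2292\ldots)^n$. We also show that
$\log F(p)/\log p$ converges in each congruence class, with limits $2\theta$
and $1+\theta$ for a single constant $\theta$, and that
$F(p)\le p^2\exp[-c(\log p/\log\log p)^{1/6}]$. The previous upper bound had
$(\log p)^{1/600}$ in the exponent.
\end{abstract}

\section{Introduction}
Let $p>3$ be a prime, and equip $\F_p^2$ with the quadratic form
$\|(a,b)\|^2=a^2+b^2$. Three points $x,y,z$ form an \emph{equilateral
triangle} if
\[
 \|x-y\|^2=\|y-z\|^2=\|z-x\|^2\ne0.
\]
Iosevich asked for the maximum size $F(p)$ of a subset of $\F_p^2$ without
such a triangle; see~\cite{cpl}.

The question belongs to the study of simplices over finite fields. A set of
$Cp^{8/5}$ points in the plane already determines a positive proportion of
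all congruence classes of triangles~\cite{bhipr}, but much less is known about
forcing a prescribed shape. Bennett, Iosevich, and Pakianathan~\cite{bip}
proved that equilateral triangles exist precisely when
$p\equiv1,11\pmod{12}$, so only these primes are of interest.

Polansky~\cite{polansky} obtained $F(p)\gg p^{1.2769}$ from a digit
construction. Cheong, Pham, and Le Quang-Ham~\cite{cpl} showed how to turn cap
sets in $\F_3^n$ into equilateral-triangle-free sets. From the cap sets of size
$2.2202^n$ of Romera-Paredes et al.~\cite{funsearch}, which improved on those of
Edel~\cite{edel} and Tyrrell~\cite{tyrrell}, they obtained the exponents
$1.4520\ldots$ for $p\equiv11\pmod{12}$ and $1.7260\ldots$ for
$p\equiv1\pmod{12}$. Lu~\cite{lu} has recently raised $2.2202$ to
$2.2292\ldots$, which turns these exponents into $1.4593\ldots$ and
$1.7296\ldots$. These are the best earlier values known to us.

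In the other direction, the bound $F(p)\le p^2\exp[-c(\log p)^{1/600}]$ is
deduced in~\cite{cpl} from the corners theorem of~\cite{jllos}. For triangles of
a given shape in a planar lattice, Pilatte~\cite{pilatte} had earlier saved a
power of the logarithm greater than one.

\subsection{Main results}
Our first theorem improves the lower bound in both classes.

\begin{theorem}\label{thm:lower}
Put $\gamma=\log_3(2.2368)$. Then
\[
 F(p)\gg
 \begin{cases}
 p^{2\gamma},&p\equiv11\pmod{12},\\
 p^{1+\gamma},&p\equiv1\pmod{12}.
 \end{cases}
\]
The exponents are $2\gamma=1.46556\ldots$ and $1+\gamma=1.73278\ldots$.
\end{theorem}

A set $C\subseteq\F_3^n$ is a \emph{cap set} if every solution of $x+y+z=0$ in
$C$ has $x=y=z$. The key step toward Theorem~\ref{thm:lower} is the following
improvement of Lu's bound. Its proof can be checked by hand.

\begin{proposition}\label{prop:cap}
For some $n\ge1$ there is a cap set $C\subseteq\F_3^n$ with $|C|>2.2368^n$.
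\end{proposition}

The two exponents in Theorem~\ref{thm:lower} are functions of one number. We
show that the same holds for the true exponents. Let $\omega=e^{2\pi i/3}$. A
\emph{triangle} in a $\Zw$-module $G$ is an ordered triple $(x,y,z)$ with
\[
 x+\omega y+\omega^2z=0.
\]
It is \emph{trivial} if $x=y=z$, which happens as soon as two entries agree.
Let $r(G)$ be the maximum size of a subset of $G$ with only trivial triangles,
and put
\[
 \theta=\sup_G\frac{\log r(G)}{\log|G|},
\]
where $G$ ranges over the nonzero finite $\Zw$-modules.

\begin{theorem}\label{thm:exponent}
As $p\to\infty$,
\begin{align*}
 p^{2\theta-o(1)}&\le F(p)\le p^{2\theta}&&\text{for }p\equiv11\pmod{12},\\
 p^{1+\theta-o(1)}&\le F(p)\ll p^{1+\theta}&&\text{for }p\equiv1\pmod{12}.
\end{align*}
\end{theorem}

Thus a better exponent in either class, in either direction, gives a better
exponent in the other. For the upper bound we treat the triangle equation
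directly, by the method of Kelley and Meka~\cite{km} as refined by Bloom and
Sisask~\cite{bs1,bs2} and Raghavan~\cite{raghavan}. The result has the same
strength as Raghavan's bound for three-term progressions.

\begin{theorem}\label{thm:upper}
For some absolute constant $c>0$ and all primes $p\equiv1,11\pmod{12}$,
\[
 F(p)\le p^2\exp\!\left[-c\left(\frac{\log p}{\log\log p}\right)^{1/6}\right].
\]
\end{theorem}

These results do not determine $\theta$. They give $0.7327<\theta\le1$, and we
have not been able to decide whether $\theta=1$, that is, whether
$F(p)=p^{2-o(1)}$. By the theorem of Ellenberg and Gijswijt~\cite{eg}, cap sets
alone cannot raise the lower bound on $\theta$ to $0.923$.

\textbf{Notation.} The expressions $f\ll g$, $g\gg f$, and $f=O(g)$ mean that
$|f|\le Cg$ for a constant $C$, which is absolute unless stated otherwise.
Logarithms are natural, and $\Ex_{x\in X}$ is the average over $X$.

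\section{Proof of the key proposition}\label{sec:cap}
The construction has two stages. We first build a cap set from blocks that all
lie in one set $S\subseteq\F_3^7$. Following Lu~\cite{lu}, we get $S$ by
deleting a coordinate from the $512$-point cap set of~\cite{funsearch}, and we
join the blocks by means of sunflower-free families. The joining operation goes
back to Deuber, Erd\H os, Gunderson, Kostochka, and Meyer~\cite{degkm}; the
language of slots and the count by transfer matrices are taken from~\cite{lu}.
In our simplified form this stage gives only about $2.227^n$ points.

The gain comes from the second stage. We find a copy $\tau S$ of $S$ and a set
$J$ of twelve points such that $(J,S,\tau S)$ satisfies the cross conditions of
Edel's extendable collections~\cite{edel,tyrrell}, although $S$ is not a cap
set. This allows us to insert blocks from $J$ at variable positions in the
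words of the first stage.

\subsection{Slots and bridges}
We use two alphabets, $\F_3$ and $\Sigma=\{+,-,\circ\}$. Three letters of
$\F_3$ are \emph{compatible} if their sum is zero. Three letters of $\Sigma$
are compatible unless, up to order, they are
\[
 (\circ,\circ,+),\qquad(\circ,\circ,-),\qquad\text{or}\qquad(\circ,+,-).
\]
A \emph{space} is a finite product of copies of these alphabets. Three words
in a space are compatible if they are compatible in every coordinate. A set of
words is \emph{free} if all its compatible triples are constant. In particular,
the free subsets of $\F_3^n$ are the cap sets. A triple of sets $(A,A',A'')$ is
\emph{blocked} if $A\times A'\times A''$ contains no compatible triple.

Fix $s>0$. A word with $k$ letters $\circ$ has \emph{weight} $s^k$, and the
weight of a set is the sum of the weights of its words.

A \emph{slot} is a pair $(T,O)$ of free sets in one space such that $(T,T,O)$
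is blocked. This forces $T\cap O=\varnothing$. The \emph{scalar slot} is
$(\{0\},\{\pm1\})$ in $\F_3$, with weights $(1,2)$. A \emph{bridge} consists of
four free sets $H_{11},H_{10},H_{01},H_{00}$ in one space such that the six
triples with indices
\begin{equation}\label{eq:bridge}
 \begin{gathered}
 (11,11,10),\quad(11,11,01),\quad(11,11,00),\\
 (11,10,01),\quad(10,10,00),\quad(01,01,00)
 \end{gathered}
\end{equation}
are blocked. A bridge can be attached to a slot as follows.

\begin{lemma}\label{lem:attach}
If $(H_{ab})$ is a bridge and $(T,O)$ is a slot, then
\[
 T'=(H_{10}\times T)\cup(H_{11}\times O),\qquad
 O'=(H_{00}\times T)\cup(H_{01}\times O)
\]
form a slot. If $H_{ab},T,O$ have weights $h_{ab},X,Y$, then $T'$ and $O'$ have
weights $h_{10}X+h_{11}Y$ and $h_{00}X+h_{01}Y$.
\end{lemma}
\begin{proof}
Each of the four products carries an index $ab$. Here $a=1$ if the product is
part of $T'$, and $b=1$ if its second factor is $O$. Take a compatible triple
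from $(T',T',T')$, $(T',T',O')$, or $(O',O',O')$. The number of its words with
$a=1$ is not one. Since $(T,T,O)$ is blocked, the number with $b=1$ is not one
either. Up to order, the nonconstant index triples with these two properties
are those in~\eqref{eq:bridge}. Hence the three indices agree. This rules out
$(T',T',O')$, and in the other two cases the words agree because a product of
free sets is free. The weights add since $T\cap O=\varnothing$.
\end{proof}

Conversely, six slots make a bridge. We write subsets of $[6]=\{1,\dots,6\}$ as
strings of digits. Let
\[
 \mathcal D_{10}=\{123,134,145,156,126,235,346,245,356,246\},
\]
and let $\mathcal D_{01}$ consist of the other ten $3$-sets. In each of these
two families, every point lies in five members, every pair lies in two
members, and any two members meet. Let $\mathcal D_{11}$ consist of the six
$5$-sets, and let $\mathcal D_{00}=\{\varnothing\}$.

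\begin{lemma}\label{lem:six}
Let $(T_i,O_i)$, $i\in[6]$, be slots. For $I\subseteq[6]$, let $W_I$ be the
product whose $i$-th factor is $T_i$ if $i\in I$ and $O_i$ otherwise. Then the
sets $H_{ab}=\bigcup_{I\in\mathcal D_{ab}}W_I$ form a bridge.
\end{lemma}
\begin{proof}
If $W_I\times W_{I'}\times W_{I''}$ contains a compatible triple, then no point
lies in exactly two of $I,I',I''$. Suppose that this holds.

If the three sets have equal size and two coincide, then all three coincide.
Three distinct $3$-sets would have to share a pair, since a smaller common part
requires at least seven points. This is impossible within $\mathcal D_{10}$ or
$\mathcal D_{01}$. Three distinct $5$-sets are also impossible, since the point
missed by one lies in the other two. As each $W_I$ is free, so is each
$H_{ab}$.

Two $5$-sets have at least four common points, which cannot all lie in a set
of size at most three. This gives the first three conditions
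in~\eqref{eq:bridge}. The symmetric difference of two distinct $3$-sets meets
every $5$-set, which gives the fourth. The last two hold because
$\mathcal D_{10}$ and $\mathcal D_{01}$ are intersecting.
\end{proof}

For $X,Y>0$, let $\lambda(X,Y)$ be the larger eigenvalue of
\[
 \mathsf M(X,Y)=
 \begin{pmatrix}
 5X^2Y^3+10X^4Y&5X^3Y^2+2X^5\\
 10X^2Y^3&10X^3Y^2+Y^5
 \end{pmatrix}.
\]
It is increasing in $X$ and $Y$ and homogeneous of degree five.

\begin{corollary}\label{cor:chain}
Let $(T,O)$ be a slot with weights $X,Y>0$. For every $n\ge0$ there is a free
subset of $(T\cup O)^{5n}\times\F_3^n$ of weight $\gg_{X,Y}\lambda(X,Y)^n$.
\end{corollary}
\begin{proof}
We define slots $(T_n,O_n)$ with weights $(X_n,Y_n)$. Let $T_0$ be empty and let
$O_0$ consist of the empty word. Apply Lemma~\ref{lem:six} to $(T_n,O_n)$ and
five copies of $(T,O)$. The resulting bridge has weights
\[
 h_{11}=5X^4YX_n+X^5Y_n,\qquad
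 h_{10}=h_{01}=5X^2Y^3X_n+5X^3Y^2Y_n,\qquad h_{00}=Y^5Y_n.
\]
Attach it to the scalar slot to obtain $(T_{n+1},O_{n+1})$. Then
$X_{n+1}=h_{10}+2h_{11}$ and $Y_{n+1}=h_{00}+2h_{01}$, so each step multiplies
the column of weights by the positive matrix $\mathsf M(X,Y)$. After reordering
coordinates, $O_n$ is the required set.
\end{proof}

\subsection{A seven-dimensional slot and a second copy}
For a family $\mathcal F$ of subsets of $[6]$, let $V(\mathcal F)$ be the set of
all vectors in $\F_3^6$ whose support belongs to $\mathcal F$. Let $P$ be the
set of the $32$ vectors in $\{\pm1\}^6$ with an even number of entries $-1$.
Define
\begin{align*}
 \mathcal F_{11}&=\{356,456\},&
 \mathcal F_{10}&=\{134,234,125,126,135,136,245,246\},\\
 \mathcal F_{00}&=\{13456,23456\},&
 \mathcal F_{01}&=\{134,234,125,126,145,146,235,236\}.
\end{align*}
For the rest of this section put $H_{11}=P\cup V(\mathcal F_{11})$, and
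$H_{ab}=V(\mathcal F_{ab})$ for $ab\ne11$. Then $|H_{11}|=48$, and the other
three sets have $64$ points each. They arise, after a linear change of
coordinates, as fibers of the $512$-point cap set of~\cite{funsearch}. We verify
directly what we need.

\begin{lemma}\label{lem:base}
The sets $H_{ab}$ form a bridge in $\F_3^6$.
\end{lemma}
\begin{proof}
If three vectors sum to zero, no point lies in exactly one of their supports.
In particular, three such supports of size three either coincide or are three
distinct subsets of one $4$-set. The transposition $(1\,2)$ fixes $H_{11}$ and
$H_{00}$ and exchanges $H_{10}$ with $H_{01}$, so the following cases suffice.

\emph{Two vectors lie in $H_{11}$ and the third in any $H_{ab}$.} We show that
the triple is constant. The sum of two vectors of $P$ has support of even size,
whereas all members of the families $\mathcal F_{ab}$ have odd size. So if two
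of the vectors lie in $P$, then all three do, and they are equal. If exactly
one lies in $P$, then another has support $356$ or $456$, and the support of
the third contains $124$ or $123$. No member of the four families does. If none
lies in $P$, then all three supports lie in $3456$. The only members inside
$3456$ are $356$ and $456$, so the supports coincide, and hence so do the
vectors. Thus $H_{11}$ is free. As the sets $H_{ab}$ with $ab\ne11$ are
disjoint from $H_{11}$, the first three conditions in~\eqref{eq:bridge} hold.

\emph{Freeness of $H_{10}$ and $H_{00}$.} By inspection, no $4$-set contains
three members of $\mathcal F_{10}$. If both members of $\mathcal F_{00}$ occur
among three supports, then $1$ or $2$ is covered exactly once. In both cases
the supports must coincide, and so must the vectors.

\emph{The triple $(H_{11},H_{10},H_{01})$.} If the first vector lies in $P$,
the other two have complementary supports. The complements of the members of
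$\mathcal F_{10}$ are $256$, $156$, $346$, $345$, $246$, $245$, $136$, $135$, and
none is in $\mathcal F_{01}$. Otherwise all three supports lie in one of
$3456$, $1356$, $2356$, $1456$, $2456$. None of these contains both a member of
$\mathcal F_{10}$ and a member of $\mathcal F_{01}$.

\emph{The triple $(H_{10},H_{10},H_{00})$.} The $5$-set lies in the union of the
two $3$-sets and contains their symmetric difference, so it equals their union.
But the members of $\mathcal F_{10}$ inside $13456$ all contain $13$, and those
inside $23456$ all contain $24$. The union therefore has at most four points.
\end{proof}

Attaching this bridge to the scalar slot gives the slot
\begin{equation}\label{eq:seven}
 T=(H_{10}\times\{0\})\cup(H_{11}\times\{\pm1\}),\qquad
 O=(H_{00}\times\{0\})\cup(H_{01}\times\{\pm1\})
\end{equation}
in $\F_3^7$, with $|T|=160$ and $|O|=192$. Put $S=T\cup O$. Let $\tau$ be the
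linear map that permutes the standard basis $e_1,\dots,e_7$ according to the
cycle $1\mapsto3\mapsto2\mapsto4\mapsto1$, and let
\[
 J=\{\pm e_1,\dots,\pm e_6\}\subseteq\F_3^7.
\]

\begin{lemma}\label{lem:copy}
The set $J$ is a cap set, and the triples $(J,J,S)$, $(J,J,\tau S)$, and
$(J,S,\tau S)$ are blocked.
\end{lemma}
\begin{proof}
Three vectors of $J$ with sum zero have the same support and are therefore
equal. Every vector of $S\cup\tau S$ has at least three nonzero entries, so the
first two triples are blocked.

For the third, note that $\tau P=P$ and
\begin{align*}
 \tau(\mathcal F_{11}\cup\mathcal F_{01})
 &=\{156,256,123,124,345,346,135,136,245,246\},\\
 \tau(\mathcal F_{10}\cup\mathcal F_{00})
 &=\{123,124,345,346,145,146,235,236,12356,12456\}.
\end{align*}
The first family is disjoint from $\mathcal F_{11}\cup\mathcal F_{01}$, and the
second from $\mathcal F_{10}\cup\mathcal F_{00}$.

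Suppose that $(v,y)\in S$ and $(v',y')\in\tau S$, with $v,v'\in\F_3^6$, have
their sum in $-J=J$. Then $y'=-y$, and $v+v'$ has exactly one nonzero entry. So
the supports of $v$ and $v'$ differ in at most one point. If neither vector lies
in $P$, both supports have odd size, and hence they are equal. This contradicts
the first disjointness when $y\ne0$ and the second when $y=0$. If one of the
vectors lies in $P$, then $y\ne0$, so the other has support of size three or
lies in $P$. Size three is too small, and the sum of two vectors of $P$ has
support of even size.
\end{proof}

\subsection{From slots to a cap set}
\begin{proof}[Proof of Proposition~\ref{prop:cap}]
Put
\[
 z=2.2368,\qquad \lambda_1=2^{25}\cdot98473,\qquad \lambda_2=372.5,\qquad
 u=(\lambda_1/z)^{1/5},\qquad s=12/u.
\]
Then $u<271.6$, so $1+14s>1.618$.

\emph{The inner words.} We have
\[
 \mathsf M(160,192)=32^5\begin{pmatrix}64500&28750\\54000&52776\end{pmatrix},
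 \qquad
 \lambda(160,192)=32^5\bigl(58638+\sqrt{1586863044}\bigr)>\lambda_1.
\]
Corollary~\ref{cor:chain}, applied to~\eqref{eq:seven}, gives cap sets
$C_n\subseteq S^{5n}\times\F_3^n$ with $|C_n|\gg\lambda_1^n$.

\emph{The outer words.} The sets $\{\circ\},\{+\},\{-\},\varnothing$, with
indices $11,10,01,00$, form a bridge in $\Sigma$. Attaching it changes the
weights $(X,Y)$ of a slot to $(X+sY,Y)$. Attach it seven times to the scalar
slot. This gives a slot in $\Sigma^7\times\F_3$ with weights $(1+14s,2)$.
Entry by entry,
\[
 \mathsf M(1+14s,2)\ge\mathsf M(1.618,2)\ge
 32\begin{pmatrix}7.5558&3.3404\\6.5448&6.2947\end{pmatrix},
\]
so $\lambda(1+14s,2)>32\cdot11.643>\lambda_2$. By Corollary~\ref{cor:chain},
for each $N\ge1$ there is a free set $W\subseteq\Sigma^{35N}\times\F_3^{6N}$
with
\begin{equation}\label{eq:outer}
 \sum_{k=0}^{35N}|W_k|s^k\gg\lambda_2^N,
\end{equation}
where $W_k$ is the set of words of $W$ with exactly $k$ letters $\circ$.

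\emph{Substitution.} Choose $k$ for which $|W_k|s^k$ is largest, and put
$n=\lfloor(35N-k)/5\rfloor$. By adding at most four constant blocks, regard
$C_n$ as a cap set in $S^{35N-k}\times\F_3^n$. Given
\[
 w\in W_k,\qquad c=(c_1,\dots,c_{35N-k};c')\in C_n,\qquad
 j=(j_1,\dots,j_k)\in J^k,
\]
form a vector as follows. Replace the $i$-th letter $\circ$ of $w$ by $j_i$.
Replace the $i$-th of its remaining $\Sigma$-letters by $c_i$ if that letter is
$+$, and by $\tau c_i$ if it is $-$. Keep the $6N$ scalar entries of $w$, and
append $c'$. The result lies in $\F_3^{251N+n}$.

Suppose that three such vectors sum to zero. By Lemma~\ref{lem:copy}, the three
words $w$ are compatible, and so they are equal. The same substitution rule was
therefore used three times. Since $\tau$ is linear and invertible, the three
words $c$ sum to zero, and so do the three words $j$. As $C_n$ and $J^k$ are cap
sets, the three choices of $(w,c,j)$ coincide. Because three equal vectors sum
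to zero, this also shows that distinct choices give distinct vectors. We have
thus built a cap set $C$ of size $|W_k|\,12^k|C_n|$.

Since $|C_n|z^{-n}\gg u^{5n}\gg u^{35N-k}$, the bound~\eqref{eq:outer} gives
\[
 \frac{|C|}{z^{251N+n}}\gg|W_k|s^k\,\frac{u^{35N}}{z^{251N}}
 \gg\frac1N\left(\frac{\lambda_1^7\lambda_2}{z^{258}}\right)^N.
\]
Finally, $\log\lambda_1>28.82621$, $\log\lambda_2>5.9202$, and
$\log z<0.80505$. Hence
\[
 7\log\lambda_1+\log\lambda_2>207.7036>207.7029>258\log z,
\]
and $|C|>z^{251N+n}$ for large $N$.
\end{proof}

\section{Counting triangles in finite modules}\label{sec:count}
Theorem~\ref{thm:upper} will follow from a counting statement.

\begin{proposition}\label{prop:count}
Let $G$ be a finite $\Zw$-module, let $A\subseteq G$ have size $\alpha_0|G|>0$,
and put $L=3+\log(1/\alpha_0)$. Counting trivial ones, $A$ contains at least
$\exp(-O(L^6\log L))|G|^2$ triangles.
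\end{proposition}

The proof follows the scheme of~\cite{km,bs1}, with the bootstrapping
of~\cite{bs2} and the weighted and iterated sifting of~\cite{raghavan}. To deal
with the coefficients $\omega$ and $\omega^2$, we use only Bohr sets that are
invariant under $\omega$. This triples the number of new frequencies at each
step but leaves the old ones unchanged. Throughout the section,
$\varepsilon=10^{-3}$.

\subsection{Bohr sets and almost-periodicity}
For a nonempty set $\Gamma$ of characters of $G$ and $\rho>0$, the \emph{Bohr
set} of rank $d=|\Gamma|$ and radius $\rho$ is
\[
 B=\Bohr(\Gamma,\rho)=\{x\in G:|\chi(x)-1|\le\rho\text{ for all }\chi\in\Gamma\}.
\]
Write $B(\kappa)=\Bohr(\Gamma,\kappa\rho)$. We call $B$ \emph{regular} if
$\bigl||B(1+\kappa)|-|B|\bigr|\le100d|\kappa||B|$ whenever
$|\kappa|\le1/(100d)$. We call it \emph{invariant} if $\Gamma$ is closed under
$\chi\mapsto\chi\circ\omega$; then every $B(\kappa)$ is preserved by $\omega$.
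For nonempty $Y\subseteq G$, put $\widehat Y(\chi)=\Ex_{y\in Y}\chi(y)$.

Parts (i) and (ii) below are standard~\cite[Section~4.4]{tv}. Part (iii) is the
lemma of Chang and Sanders, in the form of~\cite[Proposition~5.3]{ss}.

\begin{lemma}\label{lem:bohr}
Let $B=\Bohr(\Gamma,\rho)$ have rank $d$ and radius $\rho\le1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $|B|\ge(\rho/2\pi)^d|G|$.
\item $B(\kappa)$ is regular for some $\kappa\in[1/2,1]$.
\item Let $B$ be regular, let $\varnothing\ne T\subseteq B$, and put
$\ell=\log(2|B|/|T|)$. There are a set $\Lambda$ of $O(\ell)$ characters and a
radius $\rho'\le\rho$ with $\rho'\gg\rho/(d^2\ell)$ such that
$|\chi(w)-1|\le\varepsilon$ whenever $|\widehat T(\chi)|\ge1/2$ and
$w\in\Bohr(\Gamma\cup\Lambda,\rho')$.
\end{enumerate}
\end{lemma}

The next lemma is due to Croot and Sisask~\cite{cs}; see also~\cite{ss}. We
recall the proof in the form we use.

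\begin{lemma}\label{lem:cs}
Let $A_1,A_2,S,W\subseteq G$ be nonempty, with $|S|\le K|A_1|$ and
$|A_2+W|\le K|A_2|$, where $K\ge2$. Put
$\varphi(x)=\Ex_{a_1\in A_1,a_2\in A_2}1_S(a_1-a_2+x)$. For $0<\eta<1$ there is
$T\subseteq W$ with $|T|\ge\exp(-O(\eta^{-2}\log^2K))|W|$ such that
$|\varphi(x+t)-\varphi(x)|\le\eta$ for all $x\in G$ and $t\in T-T$.
\end{lemma}
\begin{proof}
Let $q=2\lceil\log K\rceil$ and $\psi(y)=\Ex_{a\in A_2}1_S(y-a)$. For
$\mathbf a\in G^n$, put $\psi_{\mathbf a}(y)=\frac1n\sum_i1_S(y-a_i)$. The
Marcinkiewicz--Zygmund inequality gives
\[
 \Ex_{\mathbf a\in A_2^n}|\psi_{\mathbf a}(y)-\psi(y)|^q\le O(q/n)^{q/2}\psi(y).
\]
Sum over $y$. For a suitable $n\ll q/\eta^2$, at least half of the tuples in
$A_2^n$ satisfy $\|\psi_{\mathbf a}-\psi\|_{\ell^q}\le\eta|S|^{1/q}/4$; call
them good. For $w\in W$, the tuple $\mathbf a+(w,\dots,w)$ lies in $(A_2+W)^n$.
By pigeonholing, there are $\mathbf b\in G^n$ and $T\subseteq W$ with
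$|T|\ge|W|/(2K^n)$ such that $\mathbf b-(w,\dots,w)$ is good for all $w\in T$.
Each $\psi(\cdot-w)$ with $w\in T$ is then within $\eta|S|^{1/q}/4$ of
$\psi_{\mathbf b}$, so $\|\psi(\cdot+t)-\psi\|_{\ell^q}\le\eta|S|^{1/q}/2$ for
$t\in T-T$. Since $\varphi(x)=\Ex_{a\in A_1}\psi(a+x)$, H\"older's inequality
gives $|\varphi(x+t)-\varphi(x)|\le\eta K^{1/q}/2\le\eta$.
\end{proof}

\subsection{Proof of the counting proposition}
\begin{proof}[Proof of Proposition~\ref{prop:count}]
\emph{Step 1: choosing a Bohr set.}
Let $D=C_1L^4$ and $Q=L^{C_2}$, where $C_1$ is a large constant and $C_2$ is
large in terms of $C_1$. Put $M(B)=\max_x|A\cap(x+B)|/|B|$. Among the invariant
regular Bohr sets of radius at most one, choose $B_0=\Bohr(\Gamma,\rho)$ for
which
\[
 \log M(B_0)-\varepsilon\left(\frac{|\Gamma|}{D}+\frac{\log(1/\rho)}{\log Q}\right)
\]
is within $\varepsilon$ of its supremum. Write $d=|\Gamma|$ and
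$\alpha=M(B_0)$. Comparison with $G=\Bohr(\{1\},1)$ gives
\begin{equation}\label{eq:parameters}
 \alpha\ge\alpha_0/2,\qquad d\le DL/\varepsilon,\qquad
 \log(1/\rho)\le(L/\varepsilon)\log Q.
\end{equation}
Moreover, an invariant regular Bohr set $B'$ of rank at most $d+D$ and radius
in $[\rho Q^{-j},1]$ satisfies
\begin{equation}\label{eq:spread}
 M(B')\le e^{(j+2)\varepsilon}\alpha.
\end{equation}

Put $\delta=\varepsilon/(100d)$. For $j\ge0$, choose a regular set
$B_{j+1}=B_j(\kappa_j)$ with $\kappa_j\in[\delta/2,\delta]$. As $C_2$ is large,
$B_j$ has radius at least $\rho Q^{-j}$. Thus $M(B_1)$ and $M(B_2)$ are at most
$(1+5\varepsilon)\alpha$. Regularity gives
$|B_j+B_{j+1}|\le|B_j(1+\delta)|\le(1+\varepsilon)|B_j|$.

Translating $A$ changes neither $M$ nor the number of triangles, so assume that
$|A\cap B_0|=\alpha|B_0|$. For $j=1,2$, the density of $A$ on $x+B_j$, averaged
over $x\in B_0(1+\delta)$, is at least $\alpha/(1+\varepsilon)$. For some $x$ the
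two densities therefore have sum at least $2(1-\varepsilon)\alpha$, so each is
at least $(1-7\varepsilon)\alpha$. Translate again so that $x=0$, and put
\[
 U=A\cap B_1,\qquad V=A\cap B_2,\qquad \beta=|U|/|B_1|.
\]
Both $\beta$ and $|V|/|B_2|$ are at least $(1-7\varepsilon)\alpha\ge\alpha_0/4$.

We claim that $U\times U\times V$ contains at least $\frac12\beta^2|B_1||V|$
triangles. This proves the proposition, since Lemma~\ref{lem:bohr}(i)
and~\eqref{eq:parameters} give $|B_1|\ge|B_2|\ge\exp(-O(L^6\log L))|G|$.
Suppose that the claim fails.

\emph{Step 2: a large moment.}
Normalize convolution by $a*a'(t)=|B_1|^{-1}\sum_xa(x)a'(t-x)$, and write
$a^\zeta(x)=a(\zeta^{-1}x)$ for $\zeta\in\{\omega,-1\}$. Put
\[
 u=\beta^{-1}1_U,\qquad b=1_{B_1},\qquad g=u-b,\qquad
 f=u*u^{-1},\qquad h=g*g^{-1},
\]
where the superscript $-1$ denotes reflection as just defined.

Let $Z=B_1\setminus B_1(1-\delta)$. The set $Z+B_2$ lies in
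$B_1(1+\delta)\setminus B_1(1-2\delta)$, so it has at most $3\varepsilon|B_1|$
elements. Each point of $Z$ lies in exactly $|B_2|$ of the sets $x+B_2$ with
$x\in Z+B_2$. Hence $|U\cap Z|\le M(B_2)|Z+B_2|\le4\varepsilon|U|$. For
$t\in B_2$ we have $B_1\setminus Z\subseteq t+B_1$, and $Z$ is preserved by
$\omega$ and $-1$. It follows that $u*b(t)$ and $u^\zeta*b(t)$ lie in
$[1-4\varepsilon,1]$, while $b*b(t)\in[1-\varepsilon,1]$. Therefore
\begin{equation}\label{eq:balanced}
 |u*u^\zeta-g*g^\zeta-1|\le8\varepsilon\quad\text{on }B_2,\qquad
 \zeta\in\{\omega,-1\}.
\end{equation}

The number of triangles in $U\times U\times V$ is
$\beta^2|B_1|\sum_{z\in V}u*u^\omega(-\omega^2z)$. By our assumption
and~\eqref{eq:balanced}, the mean of $g*g^\omega$ on $-\omega^2V\subseteq B_2$
is less than $-0.49$. For the even integer $m=2\lceil250L\rceil$, this gives
$\Ex_{B_2}(g*g^\omega)^m\ge(\alpha_0/4)\,0.49^m$.

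Let $\nu$ be the distribution of the difference of two independent uniform
elements of $B_3$. It is supported on $B_2(2\delta)$. Averaging over
$t\in B_2(1+2\delta)$, we find $t$ with
\[
 \Ex_{x\sim\nu}\bigl(g*g^\omega(t+x)\bigr)^m\ge(\alpha_0/8)\,0.49^m\ge4^{-m}.
\]
Write $\widetilde g(\chi)=(|G||B_1|)^{-1/2}\sum_xg(x)\overline{\chi(x)}$. By
Fourier inversion, the left side is at most
\[
 \sum_{\chi_1,\dots,\chi_m}|\widehat{B_3}(\chi_1\cdots\chi_m)|^2
 \prod_{i=1}^m|\widetilde g(\chi_i)||\widetilde g(\chi_i\circ\omega)|.
\]
On the other hand, for every $k\ge1$,
\[
 \Ex_\nu h^k=\sum_{\chi_1,\dots,\chi_k}|\widehat{B_3}(\chi_1\cdots\chi_k)|^2
 \prod_{i=1}^k|\widetilde g(\chi_i)|^2\ge0.
\]
Since $B_3$ is invariant, $\widehat{B_3}(\chi\circ\omega)=\widehat{B_3}(\chi)$.
The Cauchy--Schwarz inequality now gives $\Ex_\nu h^m\ge4^{-m}$. All moments of
$h$ are nonnegative, so
\[
 \Ex_\nu(1+h)^{8m}\ge\binom{8m}{m}4^{-m}\ge2^m.
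\]
Together with~\eqref{eq:balanced}, this yields
\begin{equation}\label{eq:moment}
 (\Ex_\nu f^{8m})^{1/(8m)}\ge2^{1/8}-8\varepsilon>1.0825.
\end{equation}

\emph{Step 3: sifting.}
We have $f(t)=|U\cap(U+t)|/(\beta^2|B_1|)$. Thus $0\le f\le1/\beta$, and
$f=\sum_\chi c_\chi\chi$ with $c_\chi\ge0$. Define
\[
 \En(Y,Y')=\Ex_{y\in Y,y'\in Y'}f(y-y')
 =\sum_\chi c_\chi\widehat Y(\chi)\overline{\widehat{Y'}(\chi)},
 \qquad \En(Y)=\En(Y,Y).
\]
We use the following assertion twice.

\begin{quote}
$(*)$ Let $k\ge10^4$ and $\sigma\ge1$, and suppose that
$\Ex_{y_1\in Y_1,y_2\in Y_2}f(y_1-y_2)^k\ge\sigma^k$. Then there are
$A_l\subseteq Y_l$ with $|A_l|\ge\beta^k|Y_l|/4$, for $l=1,2$, such that
$f(a_1-a_2)\ge(1-\varepsilon)\sigma$ for a proportion at least $1-\varepsilon$
of the pairs in $A_1\times A_2$.
\end{quote}

To prove it, put $A_l(\mathbf s)=Y_l\cap\bigcap_{i\le k}(U-s_i)$ for
$\mathbf s\in G^k$, and choose $\mathbf s$ with probability proportional to
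$|A_1(\mathbf s)||A_2(\mathbf s)|$. A pair $(y_1,y_2)$ lies in
$A_1(\mathbf s)\times A_2(\mathbf s)$ for exactly $(\beta^2|B_1|f(y_1-y_2))^k$
values of $\mathbf s$. So the expected proportion of pairs with
$f<(1-\varepsilon)\sigma$ is at most $(1-\varepsilon)^k<\varepsilon/4$. Also,
\[
 \sum_{\mathbf s}|A_1(\mathbf s)||A_2(\mathbf s)|\ge(\beta^2|B_1|)^k|Y_1||Y_2|,
 \qquad \sum_{\mathbf s}|A_l(\mathbf s)|=(\beta|B_1|)^k|Y_l|.
\]
Hence each ratio $|Y_l|/|A_l(\mathbf s)|$ has expectation at most $\beta^{-k}$.
By Markov's inequality, each of the three requirements fails with probability
at most $1/4$. This proves $(*)$.

For $i\ge0$, put $\xi_i=\frac14\beta^{8m}(\varepsilon\beta^{10001}/8)^i$. Say
that $Y$ has \emph{level} $i$ if $\En(Y)\ge1.08\cdot2^i$ and, for some $j$ with
$3\le j\le i+3$, the set $Y$ lies in a translate of $B_j$ and
$|Y|\ge\xi_i|B_j|$. By~\eqref{eq:moment} and $(*)$, there are
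$A_1,A_2\subseteq B_3$ of density at least $\xi_0$ with
$\En(A_1,A_2)\ge(1-\varepsilon)^2\cdot1.0825>1.08$. As
$\En(A_1,A_2)^2\le\En(A_1)\En(A_2)$, one of them has level $0$.

Since $f\le1/\beta$, there is a largest level $i$ that occurs, and $i\ll L$. Fix
a set $Y$ of this level, with its index $j$, and put $\sigma=1.08\cdot2^i$. For
$Y_t=Y\cap(t+B_{j+1})$, summing over the nonempty $Y_t$ gives
\[
 \sum_t|Y_t|=|B_{j+1}||Y|,\qquad
 \sum_t|Y_t|\,\En(Y,Y_t)=|B_{j+1}||Y|\,\En(Y).
\]
There are at most $2|B_j|$ terms. Those with
$|Y_t|<\frac12\varepsilon\beta\xi_i|B_{j+1}|$ therefore contribute at most
$\varepsilon|B_{j+1}||Y|$ to the second sum. So some other $t$ has
$\En(Y,Y_t)\ge(1-\varepsilon)\sigma$.

Apply $(*)$ to $Y$ and $Y_t$ with $k=10^4$, using Jensen's inequality. We obtain
new sets $A_1,A_2$, of density at least $\xi_{i+1}$ in translates of $B_j$ and
$B_{j+1}$ respectively, such that a proportion at least $1-\varepsilon$ of the
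differences $a_1-a_2$ lie in
\[
 S=\{x\in A_1-A_2:f(x)\ge(1-\varepsilon)^2\sigma\}.
\]
Neither set has level $i+1$, so $\En(A_1),\En(A_2)<2\sigma$. By
Cauchy--Schwarz,
\begin{equation}\label{eq:wiener}
 \sum_\chi c_\chi|\widehat{A_1}(\chi)||\widehat{A_2}(\chi)|\le2\sigma.
\end{equation}

\emph{Step 4: a density increment.}
We have $|S|\le2|B_j|$ and $|A_2+B_{j+2}|\le2|B_{j+1}|$. Apply
Lemma~\ref{lem:cs} with $W=B_{j+2}$, $\eta=\varepsilon/6$, and
$K=2/\xi_{i+1}=\exp(O(L^2))$. It gives $T\subseteq B_{j+2}$ of density
$\exp(-O(L^4))$, where the implied constant does not depend on $C_1$ or $C_2$.

Let $\mathbf t$ be the sum of six differences of elements of $T$, all twelve
chosen uniformly and independently, and put
\[
 \Psi(w)=\Ex_{\mathbf t}\Ex_{a_1\in A_1,a_2\in A_2}f(a_1-a_2+\mathbf t+w)
 =\sum_\chi c_\chi\widehat{A_1}(\chi)\overline{\widehat{A_2}(\chi)}
 |\widehat T(\chi)|^{12}\chi(w).
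\]
The point $a_1-a_2+\mathbf t$ lies in $S$ with probability at least
$1-2\varepsilon$, so $\Psi(0)\ge(1-4\varepsilon)\sigma$.

Apply Lemma~\ref{lem:bohr}(iii) to $T\subseteq B_{j+2}$, obtaining $\Lambda$
and $\rho'$. Let $B'$ be a regular Bohr set with radius in $[\rho'/2,\rho']$ and
frequency set
\[
 \Gamma\cup\{\chi\circ\omega^l:\chi\in\Lambda,\ l=0,1,2\}.
\]
It is invariant. Its rank is at most $d+D$ when $C_1$ is large, and its radius
is at least $\rho Q^{-j-3}\ge\rho Q^{-i-6}$ when $C_2$ is large. For $w\in B'$
and every $\chi$,
\[
 |\widehat T(\chi)|^{12}|\chi(w)-1|\le\max\{\varepsilon,2^{-11}\}=\varepsilon.
\]
Thus~\eqref{eq:wiener} gives $\Psi(w)\ge(1-6\varepsilon)\sigma$ on $B'$. On the
other hand, for every $x\in G$,
\[
 \Ex_{w\in B'}f(x+w)=\frac1{\beta^2|B_1|}\sum_{y\in U}\Ex_{w\in B'}1_U(y-x-w)
 \le\frac{M(B')}\beta.
\]
Hence $M(B')\ge(1-6\varepsilon)\sigma\beta>1.06\cdot2^i\alpha$.
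But~\eqref{eq:spread} gives $M(B')\le e^{(i+8)\varepsilon}\alpha$. This
contradiction proves the claim of Step~1.
\end{proof}

\section{Proofs of Theorems~\ref{thm:lower}, \ref{thm:exponent}, and~\ref{thm:upper}}
Let $p\equiv1,11\pmod{12}$, and fix $\sqrt3\in\F_p$. We make $\F_p^2$ a
$\Zw$-module by letting $\omega$ act as the orthogonal matrix
\[
 \frac12\begin{pmatrix}-1&-\sqrt3\\ \sqrt3&-1\end{pmatrix}.
\]
By~\cite{bip}, or~\cite[Lemma~2.1(ii)]{cpl} with the rotation there equal to
$-\omega^2$, three points form an equilateral triangle if and only if they can
be labeled so that
\begin{equation}\label{eq:criterion}
 x+\omega y+\omega^2z=0\qquad\text{and}\qquad\|x-y\|^2\ne0.
\end{equation}

\begin{lemma}\label{lem:plane}
If $p\equiv11\pmod{12}$, then $F(p)=r(\Zw/p)$. If $p\equiv1\pmod{12}$ and
$p=\varpi\bar\varpi$ in $\Zw$, then
\[
 p\,r(\Zw/\varpi)\le F(p)\ll p\,r(\Zw/\varpi).
\]
\end{lemma}
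\begin{proof}
In the first case $\Zw/p$ is a field of order $p^2$, and the plane is
one-dimensional over it. As $-1$ is not a square modulo $p$, the second
condition in~\eqref{eq:criterion} says only that $x\ne y$.

In the second case the two eigenlines of $\omega$ identify the plane with
$\Zw/\varpi\times\Zw/\bar\varpi$. Since $\omega$ is orthogonal and its
eigenvalues are not $\pm1$, these are the two isotropic lines. So $\|v\|^2\ne0$
exactly when both components of $v$ are nonzero. If $A\subseteq\Zw/\varpi$ has
only trivial triangles, then $A\times\Zw/\bar\varpi$ contains no equilateral
triangle. This is the lower bound, obtained as in~\cite{cpl}.

For the upper bound, let $E$ contain no equilateral triangle. Let $\iota$ be the
reduction map from $\Zw$ to the product above, and let
$\Delta=\{x\in\Zw:|x|<\sqrt p/3\}$, so that $|\Delta|\gg p$. A nonzero element of
$\Delta-\Delta$ or of $\Delta+\omega\Delta+\omega^2\Delta$ has norm less than
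$p$, so it is divisible by neither $\varpi$ nor $\bar\varpi$. For $v$ in the
plane, put
\[
 \Delta_v=\{x\in\Delta:v+\iota(x)\in E\}.
\]
If $x,y,z\in\Delta_v$ form a triangle modulo $\varpi$, they form a triangle in
$\Zw$. If moreover $x\ne y$, the corresponding points of $E$
satisfy~\eqref{eq:criterion}, which is impossible. Reduction modulo $\varpi$ is
injective on $\Delta$, so $|\Delta_v|\le r(\Zw/\varpi)$. Summing over $v$ gives
$|\Delta||E|\le p^2r(\Zw/\varpi)$.
\end{proof}

The next lemma extends the digit construction of~\cite{cpl} from $\F_3^n$ to
all finite modules.

\begin{lemma}\label{lem:transfer}
Let $G$ be a nonzero finite $\Zw$-module. Every residue field $k$ of $\Zw$
satisfies
\[
 r(k)\gg_G|k|^{\log r(G)/\log|G|}.
\]
\end{lemma}
\begin{proof}
As $\Zw$ is a principal ideal domain, $G\cong\bigoplus_{j=1}^n\Zw/m_j$ with
$|m_j|>1$ and $\prod_j|m_j|^2=|G|$. Let $\phi=\operatorname{diag}(m_1,\dots,m_n)$.
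Let $A\subseteq\Zw^n$ contain one representative of each point of a set
attaining $r(G)$, and put
\[
 X_t=\Bigl\{\sum_{i=0}^{t-1}\phi^ia_i:a_0,\dots,a_{t-1}\in A\Bigr\}.
\]
If three of these sums form a triangle, reduction modulo $\phi\,\Zw^n$ shows
that their digits $a_0$ agree. Subtracting this digit, dividing by $\phi$, and
repeating, we see that all their digits agree. Hence $|X_t|=r(G)^t$, and $X_t$
has only trivial triangles.

The $j$-th coordinate of a point of $R_t=X_t+\omega X_t+\omega^2X_t$ has
absolute value $O_G(|m_j|^t)$. So for some $C=C(G)$, the set $R_t$ has at most
$C|G|^t$ points, and all their coordinates have norm at most $C|G|^t$. We may
assume that $|k|>C$, and we take the largest $t\ge0$ with $C|G|^t<|k|$. Every
nonzero point of $R_t$ then has nonzero image in $k^n$, so it is annihilated by
a proportion $1/|k|$ of the linear forms on $k^n$. As $|R_t|<|k|$, some form
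annihilates none of them.

Under this form, three points of $X_t$ map to a triangle only if they form a
triangle, and so only if they are equal. Taking triples $(x,x,y)$ shows that
the map is injective on $X_t$. Thus $r(k)\ge r(G)^t$, and the lemma follows from
$|G|^t\gg_G|k|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $n$ from Proposition~\ref{prop:cap}, and let $\omega$ act as the identity
on $G=\F_3^n$. The sets with only trivial triangles are then the cap sets, so
$r(G)>|G|^\gamma$. By Lemma~\ref{lem:transfer}, $r(k)\gg|k|^\gamma$ for every
residue field $k$. Now apply Lemma~\ref{lem:plane}, in which the field has $p^2$
elements in the first case and $p$ elements in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
For a residue field $k$, the definition of $\theta$ gives $r(k)\le|k|^\theta$.
Lemma~\ref{lem:transfer} gives $r(k)\gg_\eta|k|^{\theta-\eta}$ for every
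$\eta>0$. The theorem follows from Lemma~\ref{lem:plane}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $E\subseteq\F_p^2$ be nonempty and contain no equilateral triangle, and put
$L=3+\log(p^2/|E|)$. A triangle $(x,y,z)$ in $E$ is determined by $x$ and $y$,
and~\eqref{eq:criterion} forces $\|x-y\|^2=0$. At most $2p$ vectors have squared
length zero, so $E$ contains at most $2p^3$ triangles.
Proposition~\ref{prop:count} now gives
\[
 \exp(-O(L^6\log L))\,p^4\le2p^3,
\]
and hence $L\gg(\log p/\log\log p)^{1/6}$. This proves the bound for large $p$.
Since $F(p)<p^2$ for every prime $p\equiv1,11\pmod{12}$, decreasing $c$ covers
the remaining primes.
\end{proof}

\end{document}
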